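\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Cb}{Cb}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{Fubini measures on $\omega$-categorical structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cM$ be $\omega$-categorical and measurable in the sense of Macpherson and Steinhorn. We show that $\cM$ interprets no sparse relation of infinite valency. Hence no $\omega$-categorical Hrushovski construction is measurable, apart from disjoint unions of finite structures. This settles a problem going back to Elwes and Macpherson, of which Evans and Marimon had treated special cases. We also show that $\cM$ is one-based unless algebraic closure in $\cM^{\mathrm{eq}}$ grows faster than every double exponential.
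\end{abstract}


\maketitle

\section{Introduction}

\noindent
A definable set in a pseudofinite field has a dimension and a measure, inherited from counting points in large finite fields \cite{CDM}. Macpherson and Steinhorn \cite{MS} call a structure {\em measurable\/} if its definable sets carry two such invariants with the same formal properties. These structures are supersimple of finite rank. Elwes and Macpherson \cite{EM} asked whether the $\omega$-categorical ones are one-based, as $\omega$-categorical $\omega$-stable structures are by \cite{CHL}.

The natural candidates for a counterexample are Hrushovski's $\omega$-categorical supersimple structures of finite rank that are not one-based \cite{H2}. This raised the problem whether any of them is measurable. Evans \cite{E} showed that some are not, because they fail a higher amalgamation property. Marimon \cite{M1, M2} excluded further ones, including examples with independent $n$-amalgamation for all $n$. These arguments depend on the choice of the control function in the construction, and the general problem was left open. We solve it here, by an argument in which the control function plays no role.

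\medskip\noindent
We use the language of Fubini measures from van den Dries \cite{D}. Let $\mathbb S$ be the commutative semiring consisting of $0$ and the monomials $cq^d$, with $c\in\R^{>0}$, $d\in\N$, and $q$ an indeterminate. Multiplication is as usual, and the sum of two monomials is the leading term of their sum as polynomials. An infinite structure $\cM$ is measurable if there is a map $\mu$ from its definable sets to $\mathbb S$ such that:
\begin{itemize}
\item[(a)] $\mu(X)=|X|$ for finite $X$;
\item[(b)] $\mu$ is additive on disjoint unions;
\item[(c)] for $B$-definable $f:X\to Y$, the sets $Y_s:=\{y\in Y:\mu(f^{-1}(y))=s\}$ with $s\in\mathbb S$ are $B$-definable, only finitely many are nonempty, and
$$\mu(X)\ =\ \sum_s s\,\mu(Y_s).$$
\end{itemize}

\noindent
Let $R\subseteq V^n$, $n\ge 1$. Call $R$ {\em sparse\/} if there is $C\in\N$ with $|R\cap F^n|\le C|F|$ for all finite $F\subseteq V$. Say that $R$ has {\em infinite valency\/} if $R\ne\emptyset$ and for all $a\in R$ and $i\in\{1,\dots,n\}$ there are infinitely many $x\in R$ with $x_i=a_i$.

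\medskip\noindent
{\bf Example.} In an $\omega$-categorical Hrushovski graph built from the predimension $2|F|-|\text{edges in }F|$, every vertex has infinitely many neighbours and the predimension is never negative. So the edge relation is sparse and has infinite valency.

\begin{theorem}\label{thm}
Let $\cM$ be $\omega$-categorical and measurable, and let $V$ and $R\subseteq V^n$ be definable in $\cM^{\mathrm{eq}}$. If $R$ has infinite valency, then $R$ is not sparse.
\end{theorem}

\noindent
With the definitions recalled in Section~\ref{app}, this gives:

\begin{cor}\label{hr}
An $\omega$-categorical Hrushovski construction that is not a disjoint union of finite structures is not measurable. It is not even interpretable in an $\omega$-categorical measurable structure.
\end{cor}

\noindent
We do not answer the question on one-basedness in full. The same method does give a positive answer when algebraic closure grows at most doubly exponentially:

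\begin{theorem}\label{growth}
Let $\cM$ be $\omega$-categorical, measurable, and not one-based. Then there are a finite set $B$ and a $B$-definable set $D$ in $\cM^{\mathrm{eq}}$ such that
$$\gamma(N):=\max_{a\in D^N}|D\cap\acl(Ba)| \qquad\text{satisfies}\qquad \lim_{N\to\infty}\frac{\log\log\gamma(N)}{N}=\infty.$$
\end{theorem}

\noindent
The proof has a parallel in \cite{D}. There the measure of a set is defined as the weighted sum in (c) along some fibering, and two fiberings are shown to give the same sum by passing to a common refinement. We compare fiberings, using (c), to obstruct a measure instead of constructing one. First we find a definable $X\subseteq R$ on which each of the $n$ coordinate maps is, up to a finite correspondence, a projection from a product. Then we multiply $X$ by $N$ copies of each complementary factor. A point of the resulting set has only finitely many elements of $X$ in its algebraic closure, and this finite set is the same for all $n$ product structures. If $R$ is sparse, we can use it to split the constant function $1$ into $n$ parts. The $i$th part has average $O(1/N)$ when computed along the $i$th fibering, which is absurd.

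Section~\ref{prelim} collects what we need about measures. Theorem~\ref{thm} is proved in Section~\ref{proof}, Theorem~\ref{growth} in Section~\ref{one}, and Corollary~\ref{hr} in Section~\ref{app}.

\medskip\noindent
Two ingredients are borrowed. Evans, Hubi\v{c}ka, and Ne\v{s}et\v{r}il \cite{EHN} used orientations of sparse graphs to show that the automorphism groups of Hrushovski graphs are not amenable, and our colourings are such orientations. Double counting along finite correspondences is the basis of Hrushovski's work on unimodularity \cite{H1}, and in the form used below it resembles the mass transport principle of \cite{BLPS}.

\subsection*{Notations and Terminology}
{\em In Sections~\ref{prelim}--\ref{one}, $\cM$ is $\omega$-categorical and $\mu$ satisfies {\rm (a), (b), (c)}.} Measurability is preserved under elementary equivalence, and $\mu$ extends to $\cM^{\mathrm{eq}}$; see \cite{MS, EM}. So we take $\cM$ countable, hence saturated, and work in $\cM^{\mathrm{eq}}$. Tuples are finite, and $B,B'$ are finite sets of parameters. The {\em locus\/} of $a$ over $B$ is the set of $a'$ with $a'\equiv_B a$.

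By $\omega$-categoricity, every $B$-invariant subset of a finite product of sorts is $B$-definable, and $\acl(B)$ meets each sort in a finite set. We use this without comment.

We write $a\perp_B b$ for nonforking independence, and $\Cb(a/A)$ for the canonical base of the type of $a$ over $\acl(A)$. {\em One-based\/} means that $\Cb(a/A)\subseteq\acl(a)$ for all $a$ and $A$. For simple theories we refer to \cite{W1}. In our setting $\SU$-rank is finite and additive, strong types are Lascar strong types, and a canonical base is interalgebraic with a tuple.

\section{Preliminaries}\label{prelim}

\subsection*{Dimension}
If $\mu(X)=cq^d$, set $\dim X:=d$, and set $\dim\emptyset:=-\infty$. By (a) and (b), $\dim X>0$ iff $X$ is infinite. Let $\dim(a/B)$ be the dimension of the locus of $a$ over $B$. By (c),
$$\dim(ab/B)\ =\ \dim(a/B)+\dim(b/Ba).$$
In particular, tuples that are interalgebraic over $B$ have the same dimension over $B$. The next lemma is known, see \cite{M1}, but the proof is short.

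\begin{lemma}\label{ind}
If $a\perp_B b$, then $\dim(b/Ba)=\dim(b/B)$.
\end{lemma}
\begin{proof}
Take $b_1,b_2,\ldots\equiv_B b$ with $\dim(b_j/Bb_1\dots b_{j-1})=\dim(b/B)$ for all $j$. Subsequences have the same property, so by Ramsey's theorem and compactness we may take the sequence to be $B$-indiscernible. As $a\perp_B b$, there is $a'$ with $a'b_j\equiv_B ab$ for all $j$. Then for all $N$,
$$N\dim(b/B)\ \le\ \dim(a'b_1\dots b_N/B)\ \le\ \dim(a/B)+N\dim(b/Ba).$$
Hence $\dim(b/B)\le\dim(b/Ba)$. The reverse inequality is clear.
\end{proof}

\subsection*{Weighted sums}
For $\dim X\le d$, let $\mu_d(X)\in\R^{\ge0}$ be the coefficient of $q^d$ in $\mu(X)$. This is additive, and it vanishes exactly when $\dim X<d$. A {\em weight\/} on $X$ is a function $\phi:X\to\R^{\ge0}$ with finite image and definable fibers. We set
$$\int_X\phi\,\mu_d\ :=\ \sum_c c\,\mu_d\big(\phi^{-1}(c)\big).$$
This is additive and monotone in $\phi$. Any $B$-invariant function $X\to\R^{\ge 0}$ on a $B$-definable set $X$ is a weight.

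\begin{lemma}\label{push}
Let $g:Z\to Y$ be definable with finite fibers, let $\dim Y\le d$, and let $\phi$ be a weight on $Z$. Then $\dim Z\le d$, the function $g_*\phi(y):=\sum_{g(z)=y}\phi(z)$ is a weight on $Y$, and $\int_Z\phi\,\mu_d=\int_Y g_*\phi\,\mu_d$.
\end{lemma}
\begin{proof}
By linearity we may assume that $\phi$ is the characteristic function of a definable $Z'\subseteq Z$. Apply (a) and (c) to $g|_{Z'}$ and compare coefficients of $q^d$. The case $Z'=Z$ gives $\dim Z\le d$.
\end{proof}

\noindent
Applying this to a quotient map yields:

\begin{lemma}\label{avg}
Let $\Omega$ be definable of dimension $d$, equipped with a definable equivalence relation whose classes are finite. Suppose the definable set $Z\subseteq\Omega$ contains at most a fraction $\theta$ of each class. Then $\mu_d(Z)\le\theta\mu_d(\Omega)$.
\end{lemma}

\subsection*{Elements of rank one}
The following is a standard fact about theories of finite rank.

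\begin{lemma}\label{rk1}
Let $e\in\acl(Ba)\setminus\acl(B)$. Then there are $B'\supseteq B$ with $B'\perp_B a$ and $z\in\acl(B'e)$ with $\SU(z/B')=1$.
\end{lemma}
\begin{proof}
Let $r:=\SU(e/B)$. Take $z$ with $\SU(e/Bz)=r-1$ such that $z$ is interalgebraic over $B$ with $\Cb(e/Bz)$. Then $z\notin\acl(B)$. Let $e_1,e_2,\dots$ be a Morley sequence in the type of $e$ over $\acl(Bz)$, let $k\ge1$ be least with $z\in\acl(Be_1\dots e_k)$, and put $B':=Be_1\dots e_{k-1}$. Then
$$r\ \ge\ \SU(e_k/B')\ =\ \SU(z/B')+\SU(e_k/B'z)\ =\ \SU(z/B')+r-1.$$
Since $z\notin\acl(B')$, we get $\SU(z/B')=1$ and $B'\perp_B e_k$. An automorphism over $B$ arranges $e_k=e$, and a further one over $Be$ arranges $B'\perp_{Be}a$. Then $B'\perp_B a$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{proof}

\noindent
{\em In this section $R\subseteq V^n$ is definable and has infinite valency, and $i$ ranges over $\{1,\dots,n\}$.}

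\subsection*{Splitting the coordinate maps}
Call a pair $(a,B)$ {\em admissible\/} if $R$ is $B$-definable, $a\in R$, and $a\notin\acl(Ba_i)$ for all $i$.

Such pairs exist. To see this, take $B$ over which $R$ is defined and $a\in R$ with $\SU(a/B)$ maximal. For each $i$, infinite valency gives $x\in R$ with $x_i=a_i$ and $x\notin\acl(Ba_i)$. Hence $\SU(a/B)\ge\SU(x/B)>\SU(a_i/B)$.

\begin{prop}\label{split}
There are an admissible pair $(a,B)$ and tuples $u_1,\dots,u_n$ such that for all $i$,
$$u_i\notin\acl(B),\qquad u_i\perp_B a_i,\qquad \acl(Ba)=\acl(Ba_iu_i).$$
\end{prop}
\begin{proof}
For admissible $(a,B)$, let $J(a,B)$ be the set of $i$ such that $a\in\acl(Ba_iz)$ for some $z$ with $\SU(z/B)\le1$. Choose $(a,B)$ with $\SU(a/B)$ minimal and, subject to that, with $J:=J(a,B)$ maximal. If $B'\supseteq B$ and $B'\perp_B a$, then $(a,B')$ is admissible of the same rank, and $J(a,B')\supseteq J$. So $J(a,B')=J$ for such $B'$.

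Let $X$ be the locus of $a$ over $B$. Call $x,y\in X$ adjacent if $x_i=y_i$ for some $i\in J$. The equivalence relation on $X$ generated by adjacency is $B$-invariant, hence $B$-definable. Let $e$ be the class of $a$, viewed as an imaginary. Then $e\in\acl(Ba)$, and $e\in\acl(Ba_i)$ for all $i\in J$.

We claim that $e\in\acl(B)$. Suppose not, and take $B'$ and $z$ as in Lemma~\ref{rk1}. Then $\SU(a/B'z)<\SU(a/B)$, so $(a,B'z)$ is not admissible. Thus $a\in\acl(B'a_iz)$ for some $i$, and this $i$ lies in $J(a,B')=J$. But then $z\in\acl(B'e)\subseteq\acl(B'a_i)$, so $a\in\acl(B'a_i)$. This contradicts the admissibility of $(a,B')$, and proves the claim.

By the claim there is $a'$ in the class of $a$ with $a'\perp_B a$. Join $a'$ to $a$ by a finite chain of adjacent elements. By the definition of $J$, each member of the chain after the first is algebraic over $B$, its predecessor, and one element of rank $\le1$ over $B$. Therefore
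$$a\in\acl(Ba'z_1\dots z_l),\qquad \SU(z_j/B)\le1\ \text{ for }j=1,\dots,l.$$
Let $z'$ be a maximal subtuple of $(z_1,\dots,z_l)$ that is algebraically independent over $Ba'a$, let $z''$ consist of the remaining entries, and put $B':=Ba'z'$. As the $z_j$ have rank $\le 1$, we have $z'\perp_B a'a$. Hence $B'\perp_B a$, and $\acl(B'a)=\acl(B'z'')$.

Let $u_i$ be a maximal subtuple of $z''$ that is algebraically independent over $B'a_i$. Then $u_i\perp_{B'}a_i$ and $\acl(B'a_iu_i)=\acl(B'a)$. Since $(a,B')$ is admissible, $u_i\notin\acl(B')$. So $(a,B')$ and the $u_i$ are as required.
\end{proof}

\noindent
Fix $a,B,u_1,\dots,u_n$ as in the proposition. Let $X$, $Y_i$, $U_i$, $W_i$ be the loci over $B$ of $a$, $a_i$, $u_i$, $(a,u_i)$, respectively. Then $\dim U_i>0$, and $\dim X=\dim Y_i+\dim U_i$ by Lemma~\ref{ind}. So there are $\rho_i\in\R^{>0}$ with
\begin{equation}\label{rho}
\mu(Y_i\times U_i)\ =\ \rho_i\,\mu(X).
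\end{equation}

\subsection*{Colourings}
{\em In the rest of this section we assume, towards a contradiction, that $R$ is sparse, with constant $C$.}

Let $K\subseteq X$ be finite. A {\em colouring\/} of $K$ is a map $\chi:K\to\{1,\dots,n\}$ such that all fibers of the map $x\mapsto x_{\chi(x)}:K\to V$ have size at most $C$. If $K'\subseteq K$ and $F$ is the set of entries of the tuples in $K'$, then $|K'|\le C|F|$. Hence $K$ has a colouring, by Hall's marriage theorem applied with $C$ copies of each element of $V$.

For $x\in K$, let $w_i(K,x)$ be the proportion of the colourings $\chi$ of $K$ with $\chi(x)=i$. These numbers are invariant under automorphisms over $B$. For all $x\in K$ and $y\in V$ we have
\begin{equation}\label{w}
\sum_{i}w_i(K,x)=1,\qquad\qquad \sum_{x'\in K,\ x'_i=y}w_i(K,x')\le C.
\end{equation}
For any tuple $s$ we put $K(s):=X\cap\acl(Bs)$, a finite set.

\subsection*{Comparing two fiberings}
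Let $N\ge1$, and set
$$U:=U_1^N\times\dots\times U_n^N,\qquad d:=\dim(X\times U).$$
Define weights $\phi_i$ on $X\times U$ by $\phi_i(x,v):=w_i\big(K(x,v),x\big)$.

\begin{lemma}\label{small}
$\displaystyle\int_{X\times U}\phi_i\,\mu_d\ \le\ \frac{C\rho_i}{N+1}\,\mu_d(X\times U)$.
\end{lemma}
\begin{proof}
Put $Y:=Y_i\times U_i\times U$. By \eqref{rho}, $\dim Y=d$ and $\mu_d(Y)=\rho_i\mu_d(X\times U)$. The set $Z:=W_i\times U$ has the two fiberings
\begin{align*}
f&:Z\to X\times U, & f(x,u,v)&:=(x,v),\\
g&:Z\to Y, & g(x,u,v)&:=(x_i,u,v).
\end{align*}
For $z\in Z$, the tuples $z$, $f(z)$, $g(z)$ are interalgebraic over $B$. So $f$ and $g$ have finite fibers, and $K(f(z))=K(g(z))$. All fibers of $f$ have the same size $\ell\ge1$, namely the number of $u$ with $(a,u)\in W_i$.

Consider a point $s=(y,u^0,v)\in Y$, and let $(u^1,\dots,u^N)$ be the component of $v$ in the $i$th factor $U_i^N$ of $U$. For $j=0,\dots,N$ set
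$$\psi_j(s)\ :=\ \sum_{x:\ x_i=y,\ (x,u^j)\in W_i}w_i\big(K(s),x\big).$$
Every $x$ in this sum is algebraic over $Byu^j$, and so belongs to $K(s)$. Thus $\psi_j$ is a weight on $Y$. Since $K(f(z))=K(g(z))$, we have $\psi_0=g_*(\phi_i\circ f)$. Lemma~\ref{push}, applied to $f$ and then to $g$, gives
$$\ell\int_{X\times U}\phi_i\,\mu_d\ =\ \int_Z(\phi_i\circ f)\,\mu_d\ =\ \int_Y\psi_0\,\mu_d.$$
Interchanging $u^0$ and $u^j$ is a definable permutation of $Y$ that does not change $K(s)$, so it turns $\psi_0$ into $\psi_j$. By Lemma~\ref{push} all $\psi_j$ therefore have the same integral.

Suppose $u^0,\dots,u^N$ are distinct. Then each $x$ occurs in at most $\ell$ of the sums $\psi_j(s)$, so $\sum_j\psi_j(s)\le\ell C$ by \eqref{w}. The remaining $s\in Y$ form a set of dimension $<d$, because $\dim U_i>0$. Hence
$$(N+1)\,\ell\int_{X\times U}\phi_i\,\mu_d\ =\ \int_Y\sum_{j=0}^N\psi_j\,\mu_d\ \le\ \ell C\mu_d(Y)\ =\ \ell C\rho_i\,\mu_d(X\times U),$$
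which proves the lemma.
\end{proof}

\noindent
By \eqref{w} we have $\phi_1+\dots+\phi_n=1$. Summing the inequalities of Lemma~\ref{small} and dividing by $\mu_d(X\times U)>0$ yields
$$N+1\ \le\ C(\rho_1+\dots+\rho_n).$$
The right side does not depend on $N$. This contradiction proves Theorem~\ref{thm}.

\section{Measurability and One-basedness}\label{one}

\noindent
{\em In this section $\cM$ is not one-based.} We use the following known result, which holds for $\omega$-categorical supersimple structures of finite rank.

\begin{prop}\label{known}
There are $B$ and a Lascar strong type over $B$ of $\SU$-rank $1$, with $B$-definable set of realizations $D$, such that for every $k$ there are $x,y\in D$ and $B'\supseteq B$ with
$$\SU(xy/B')=1,\qquad \SU\big(\Cb(xy/B')/B\big)\ge k.$$
\end{prop}

\noindent
Indeed, a theory of finite rank is one-based if all its types of rank $1$ are \cite{HKP, W2}. A type of rank $1$ is one-based if the displayed canonical bases all have rank $\le1$ \cite{dPK}. In the $\omega$-categorical case any finite bound on their ranks suffices \cite{TW}. Finally, adding to $B$ an element of $\acl(B)$ makes $D$ definable over $B$.

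Fix such $B$ and $D$, and name the elements of $B$, so that $B=\emptyset$. Then $\cl(A):=D\cap\acl(A)$ defines a pregeometry on $D$, and the closure of $N$ points has at most $\gamma(N)$ elements.

\subsection*{Plane curves}
Let $k\ge2$, take $x,y,B'$ as above, and let $c$ be a tuple interalgebraic with $\Cb(xy/B')$. Since $c$ is algebraic over a Morley sequence of pairs from $D$, there is an independent tuple $t\in D^r$ with $c\in\acl(t)$. We take $t\perp_c xy$. Then $\SU(xy/t)=1$, and $\Cb(xy/t)$ is interalgebraic with $c$. After reordering $t$ we have:
\begin{itemize}
\item[(P1)] $(x,t)$ is independent, and $y\in\cl(xt)\setminus\big(\cl(t)\cup\cl(x)\big)$;
\item[(P2)] $t=(t',t'')$, where $t'$ has length $k$ and $\acl(t)=\acl\big(\Cb(xy/t),t''\big)$.
\end{itemize}
For (P1), note that each of $x\in\cl(t)$, $y\in\cl(t)$, $y\in\cl(x)$ would give $\SU(c)\le1$. For (P2), use $\SU(t/c)\le r-k$. We call $(x,y,t)$ a {\em $k$-curve}.

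\begin{lemma}\label{pairs}
Let $a_1,a_2\in D$ be independent. Then there are a tuple $s$ from $D$ with $(a_1,a_2,s)$ independent and a point $z\in\cl(a_1a_2s)\setminus\big(\cl(a_1s)\cup\cl(a_2s)\big)$.
\end{lemma}
\begin{proof}
Let $(x,y,t)$ be a $2$-curve. By (P1), a minimal subtuple of $(x,t)$ with $y$ in its closure has length at least $2$. So the lemma holds for some independent pair $(b_1,b_2)$. The independence theorem gives $b\notin\cl(a_1a_2)$ with $a_1b\equiv b_1b_2$ and $a_2b\equiv xy$.

Take $s_1$ with $a_2bs_1\equiv xyt$ and $s_1\perp_{a_2b}a_1$. Then $(a_1,a_2,s_1)$ is independent and $\cl(a_2s_1)=\cl(bs_1)$. Take $s_2$ and $z$ as in the lemma for the pair $(a_1,b)$, with $s_2$ independent over $a_1bs_1$. By exchange, $s:=(s_1,s_2)$ and $z$ work for $(a_1,a_2)$.
\end{proof}

\subsection*{Random bases}
For definable $Z\subseteq D^N$ put $\PP(Z):=\mu_d(Z)/\mu_d(D^N)$, where $d=N\dim D$. By (c), these probabilities are invariant under permuting coordinates and compatible with forgetting coordinates. The set $\Omega_N$ of independent tuples has probability $1$, and we let $a$ range over $\Omega_N$.

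We shall use the following {\em block principle}. Let $(b,s)$ be an independent tuple from $D$. Let $I_0,I_1,\dots,I_L$ be disjoint blocks of indices, with $I_0$ of the length of $b$ and the others of the length of $s$. Conditional on $a_{I_0}\equiv b$, the $L$ events $a_{I_0}a_{I_l}\equiv bs$ are independent and have a common probability $\varepsilon>0$ that depends only on the type of $bs$. Independence holds by (c), as the relevant fibers over $a_{I_0}$ are cartesian products. Positivity holds by Lemma~\ref{ind}.

For $1\le j\le N$ set
$$H_j\ :=\ \cl(a_l:\ l\le N,\ l\ne j),\qquad m_j^N\ :=\ |\cl(a_1\dots a_N)\setminus H_j|.$$
The {\em $j$-class\/} of $a$ consists of the tuples obtained by replacing $a_j$ with an element of $\cl(a_1\dots a_N)\setminus H_j$. It has $m_j^N$ elements, and both $\cl(a_1\dots a_N)$ and $H_j$ are constant on it. The $j$-classes partition $\Omega_N$, so Lemma~\ref{avg} applies to them. By exchange, $m_j^N\le m_j^{N+1}$ on $\Omega_{N+1}$.

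\begin{lemma}\label{infty}
For every $h\in\N$ we have $\PP(m_1^N\ge h)\to1$ as $N\to\infty$.
\end{lemma}
\begin{proof}
Let $(x,y,t)$ be a $2$-curve. By (P1), a block $I$ with $a_1a_I\equiv xt$ yields a point of $\cl(a_1a_I)$ outside $H_1\cup\cl(a_1)$. Disjoint blocks yield distinct points. Now apply the block principle.
\end{proof}

\begin{lemma}\label{comp}
For every $\eta>0$ there is $\lambda$ such that $\PP(m_i^N>\lambda m_j^N)\le\eta$ for all large $N$ and all $i,j\le N$.
\end{lemma}
\begin{proof}
By symmetry we may assume $i=1$ and $j=2$. Let $G$ be the event that some $z\in\cl(a_1\dots a_L)$ lies outside $H_1\cup H_2$. There are only finitely many types of pairs. So by Lemma~\ref{pairs} and the block principle we can fix $L$ such that $\PP(G)\ge1-\eta/2$ for all $N\ge L$.

Let $\lambda\ge2$, and call $a$ {\em bad\/} if $m_1^N>\lambda m_2^N$. Consider one $1$-class. On it $A:=\cl(a)$, $H_1$, and $m:=m_1^N$ are constant. For a bad member of this class we have $|A\setminus H_2|<m/\lambda$, so $H_2$ contains more than half of $A\setminus H_1$. Thus the sets $H_2$ of any two bad members share a point $b\notin H_1$, and then both equal $\cl(ba_3\dots a_N)$. So all bad members have the same $H_2$.

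If a bad member lies in $G$, then by exchange $a_1\in\cl(za_2\dots a_L)$ for some $z\in A\setminus H_2$. Hence the class has at most $\gamma(L)m/\lambda$ bad members in $G$. By Lemma~\ref{avg}, the probability of being bad is at most $\eta/2+\gamma(L)/\lambda$. This is at most $\eta$ for large $\lambda$.
\end{proof}

\begin{prop}\label{exp}
For all $k\ge2$ and $\eta>0$ there is $\Lambda$ such that for all large $N$,
$$\PP\big((m_1^N)^k\le\Lambda\, m_1^{N+1}\big)\ \ge\ 1-\eta.$$
\end{prop}
\begin{proof}
Fix a $k$-curve $(x,y,t)$ with $t\in D^r$. Let $a$ range over $\Omega_{N+1}$ and put $A:=\cl(a_1\dots a_N)$. Fix $L$ disjoint blocks of length $r$ in $\{1,\dots,N\}$, and call such a block $I$ {\em good\/} if $a_{N+1}a_I\equiv xt$. By the block principle we can choose $L$, independently of $N$, such that some block is good with probability at least $1-\eta/3$.

Split each block as $I=(I',I'')$ in accordance with $t=(t',t'')$, and set
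$$T_I\ :=\ \{b\in A^k:\ a_{N+1}\,b\,a_{I''}\equiv xt\}.$$
For $b\in T_I$ choose $y_b$ with $a_{N+1}\,y_b\,b\,a_{I''}\equiv xyt$. By (P1) and exchange, $y_b\in\cl(a)\setminus A$. The pair $a_{N+1}y_b$ has rank $1$ both over $b\,a_{I''}$ and over $A$, so it has the same canonical base over these two sets. By (P2), the set $\cl(b\,a_{I''})$ is therefore determined by $a$ and $y_b$. Thus the fibers of $b\mapsto y_b$ have size at most $\gamma(r)^k$, and
\begin{equation}\label{T}
|T_I|\ \le\ \gamma(r)^k\,m_{N+1}^{N+1}.
\end{equation}

Next we bound $|T_I|$ from below. For $0\le h\le k$, let $\tau_h$ be the number of $b\in T_I$ that agree with $a_{I'}$ in the first $h$ entries. Call the $h$th index of $I'$ {\em heavy\/} if $\tau_h>0$ and $\tau_h\ge|T_I|^{-1/k}\tau_{h-1}$. If $I$ is good, then $\tau_0=|T_I|$ and $\tau_k=1$, so some index in $I'$ is heavy.

Let $j$ be the $h$th index of $I'$. Let $(a_1,\dots,a_N)$ run through one $j$-class, keeping $a_{N+1}$ fixed. Then $T_I$, $\tau_{h-1}$, and $m_j^N$ are constant, and $j$ is heavy for at most $|T_I|^{1/k}$ of the $m_j^N$ values of $a_j$. So for $\kappa>0$, Lemma~\ref{avg} gives
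$$\PP\big(j\text{ is heavy and }m_j^N>\kappa|T_I|^{1/k}\big)\ \le\ 1/\kappa.$$
Take $\kappa:=3Lk/\eta$. In view of \eqref{T}, with probability at least $1-2\eta/3$ one of the $Lk$ indices $j$ under consideration satisfies
$$(m_j^N)^k\ \le\ \kappa^k\gamma(r)^k\,m_{N+1}^{N+1}.$$
By Lemma~\ref{comp} there is $\lambda$ such that for large $N$, with probability at least $1-\eta/3$, we have $m_1^N\le\lambda m_j^N$ for all these $j$, and also $m_{N+1}^{N+1}\le\lambda m_1^{N+1}$. So $\Lambda:=\lambda^{k+1}\kappa^k\gamma(r)^k$ has the desired property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Let $g_N$ be the expected value of $\log\log(3m_1^N)$, and let $k\ge2$. By Lemma~\ref{infty} and Proposition~\ref{exp}, for all large $N$ we have
$$3m_1^{N+1}\ \ge\ (3m_1^N)^{k-1}$$
with probability at least $1/2$. Since always $m_1^{N+1}\ge m_1^N$, this gives $g_{N+1}-g_N\ge\frac12\log(k-1)$ for all large $N$. As $k$ is arbitrary, $g_N/N\to\infty$. Finally, $g_N\le\log\log(3\gamma(N))$.
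\end{proof}

\section{Application to Hrushovski constructions}\label{app}

\subsection*{The construction}
We recall the structures of \cite{H2}; see also \cite{W1, E, M1}. Fix a finite relational language, a real $\alpha>0$, and a real $\alpha_P>0$ for each relation symbol $P$. For a finite structure $A$ put
$$\delta(A)\ :=\ \alpha|A|-\sum_P\alpha_P|P^A|.$$
A finite substructure $A$ of a structure $A'$ is {\em closed\/} in $A'$ if $\delta(A)<\delta(F)$ for all finite $F$ with $A\subsetneq F\subseteq A'$. Let $f:\N\to\R$ be increasing and unbounded, with $f(0)=0<f(1)$. This is the {\em control function}. Let $\cK_f$ be the class of finite $A$ with $\delta(F)\ge f(|F|)$ for all $F\subseteq A$.

Assume that $\cK_f$ is closed under free amalgamation over closed substructures. Then there is a unique countable structure $\cM_f$ whose finite substructures lie in $\cK_f$ and which has the following extension property: if $A$ is closed in $\cM_f$ and in $A'\in\cK_f$, then $A'$ embeds into $\cM_f$ over $A$ with closed image. Every finite subset of $\cM_f$ lies in a finite closed set, and $\cM_f$ is $\omega$-categorical.

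These $\cM_f$ are the {\em $\omega$-categorical Hrushovski constructions}. For integer $\alpha,\alpha_P$ and suitable $f$ they are supersimple of finite rank and not one-based. One often takes the relations to be symmetric and counts tuples up to permutation; below, this only multiplies the sparseness constant by $n!$.

\begin{lemma}\label{hrsparse}
If $\cM_f$ is not a disjoint union of finite structures, then it defines a sparse relation of infinite valency.
\end{lemma}
\begin{proof}
By assumption the Gaifman graph of $\cM_f$ has an infinite connected component. Take a finite closed set $A$ that meets it. Then for some $P$, of arity $n$ say, there is a tuple $b$ in $P$ with entries both inside and outside $A$. Let $l\ge2$ be the number of distinct entries of $b$. Then
$$0\ <\ \delta(A\cup b)-\delta(A)\ \le\ (l-1)\alpha-\alpha_P.$$
Let $A_0$ be the structure on the entries of $b$ in which $P(b)$ is the only instance of a relation. Deleting instances of relations does not decrease $\delta$, so $A_0\in\cK_f$. Proper subsets of $A_0$ carry no relations, and $\delta(A_0)=l\alpha-\alpha_P>\alpha$. Hence every singleton is closed in $A_0$.

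Let $R$ be the set of images of $b$ under the embeddings $A_0\to\cM_f$ with closed image. It is nonempty by the extension property over $\emptyset$. It is invariant under automorphisms, hence definable. Since $R$ is contained in $P$ and $\delta\ge0$ on $\cK_f$, we have $|R\cap F^n|\le(\alpha/\alpha_P)|F|$ for all finite $F$. So $R$ is sparse.

Let $a\in R$ and $1\le i\le n$. Then $\{a_i\}$ is closed in $\cM_f$, because being closed is transitive. The free amalgam of $N$ copies of $A_0$ over $\{b_i\}$ lies in $\cK_f$, and each copy is closed in it. By the extension property it embeds into $\cM_f$ with closed image and with $b_i\mapsto a_i$. This gives $N$ tuples $x\in R$ with $x_i=a_i$. Thus $R$ has infinite valency.
\end{proof}

\noindent
Corollary~\ref{hr} now follows from Theorem~\ref{thm} and Lemma~\ref{hrsparse}.

\end{document}
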